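# Critical exponents and lifespans for semilinear waves with strong or structural damping in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ and $1<\theta\le2$ we determine exactly the powers $p$ for which $u_{tt}-\Delta u+(-\Delta)^{\theta/2}u_t=|u|^p$ has global small solutions. No symmetry is assumed, and the critical power is included. For strong damping ($\theta=2$) and $n\ge4$ the threshold is the Strauss exponent. Unlike for the undamped equation, small solutions are global at that exponent. We also find the sharp lifespan for every blow-up power $p>\frac{n+1}{n-1}$.

## 1. Introduction

Let $n\ge2$, $1<\theta\le2$ and $p>1$, and let $u_0,u_1$ be real Schwartz functions on $\mathbb R^n$. We study
$$
\mathcal Lu:=u_{tt}-\Delta u+|D|^\theta u_t=|u|^p,\qquad (u,u_t)|_{t=0}=\varepsilon(u_0,u_1). \tag{1.1}
$$
Let $T_\varepsilon$ be the lifespan of the bounded mild solution (see Section 2). Put
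$$
p_K=\frac{n+1}{n-1},\qquad p_D=\frac{2(n\theta+1)}{(n-1)(\theta+1)},
$$
and let $p_S$ be the Strauss exponent, the positive root of $(n-1)p^2-(n+1)p-2$.

### Previous results

D'Abbicco and Reissig [7] posed the problem of finding the critical exponent in 2014. The best results so far are the following.

- Test function arguments give blow-up up to $p_K$; see [7] and, for fractional damping, [6].
- D'Abbicco [5] proved global existence for $p>p_D$ when $u_0=0$. He left open whether $p_D$ is sharp in general.
- For $\theta=2$ and $n=3,2$, Chen [1, 2] proved blow-up for $p\le p_D$. Here $p_D=\frac73$ and $\frac{10}3$ respectively.
- For $\theta=2$, $n\ge4$ and *radial* data, Chen [3] proved global existence for $p>p_S$ and blow-up for $p<p_S$. He left $p=p_S$ open, even for radial data.

### New results

**Theorem 1.** Let $n\ge2$, $1<\theta\le2$ and $p>1$.

**(a)** If $p>p_D$ or $p\ge p_S$, then $T_\varepsilon=\infty$ for all small $\varepsilon>0$. The same holds for any locally Lipschitz nonlinearity $f$ with $|f(u)|\le|u|^p$ for $|u|\le1$.

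**(b)** If $p\le p_D$, $p<p_S$ and $\int u_1>0$, then $T_\varepsilon<\infty$ for all small $\varepsilon>0$.

Thus the critical exponent is $\min\{p_D,p_S\}$. To state the lifespans, put
$$
h=\frac{n-1}2,\qquad A=n-hp,\qquad b=h-\frac1p,\qquad B=pb,\qquad \kappa=n-1-\frac2{p-1}.
$$

**Theorem 2.** Let $\int u_1>0$ and let $\varepsilon>0$ be small.

**(a)** Let $p_K<p<\min\{p_D,p_S\}$. Define $m_0=0$ and $m_{j+1}=A+\frac p\theta(m_j-b)$. Let $k$ be the first index with $m_k>b$. Put $\iota=1$ if $m_{k-1}=b$, and $\iota=0$ otherwise. Then
$$
T_\varepsilon\approx\big(\varepsilon^{p^k}|\log\varepsilon|^{\iota}\big)^{-1/(m_k-\kappa)}.
$$

**(b)** If $p=p_D<p_S$, then $p>\theta$ and
$$
\log T_\varepsilon\approx\varepsilon^{-\Gamma},\qquad \Gamma=\frac{(p-1)\log p}{\log(p/\theta)}.
$$

The lower bounds do not need the sign condition.

For $\theta=2$, Theorem 1 removes radial symmetry from both sides of the small data problem and settles the endpoint. For example, $u_{tt}-\Delta u-\Delta u_t=u^2$ has global small solutions in $\mathbb R^4$, although $u_{tt}-\Delta u=u^2$ does not [11, 12]. For $1<\theta<2$, blow-up above $p_K$ is new in every dimension, and $p_D$ turns out to be the threshold exactly when $p_D\le p_S$.

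Theorem 2 is new even for $\theta=2$ and $n=2,3$. The index $k$ tends to infinity as $p$ approaches the critical exponent, so the lifespan has infinitely many regimes. Our results concern small data, whereas the blow-up theorems of [1–3] allow data of any size.

### Method

The damping spreads the wave front at time $T$ over a width $T^{1/\theta}$. We show that the mass $\varepsilon+\int_0^T\!\int|u|^p$ is governed by the recursion
$$
Y(T)=\varepsilon+\sum_{S\le T}S^A\sum_{S^{1/\theta}\le\beta\le S}\beta^{-B}Y(\beta)^p\qquad(S,\beta\text{ dyadic}).
$$
Scales $\beta<S^{1/\theta}$ are absent. This is why solutions are global at $p_S$.

The upper bound rests on a scale-invariant dyadic form, for the damped propagator, of the weighted Strichartz estimates of Georgiev–Lindblad–Sogge [8] and Tataru [10]. We prove it with an energy multiplier, in the spirit of Lai–Zhou [9].

The lower bound uses adjoint solutions as test functions, as in [11]. A one-scale lower recursion for radial solutions with $\theta=2$ appears in [3]. Our test functions need not be positive outside the light cone, and we use the upper bound to control that region. No positivity of the fundamental solution is needed.

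### Notation

Write $r=|x|$ and $\ell(T)=\log_2(2T)$. The letters $T,S,H,\beta,\delta$ denote elements of $\{1,2,4,\dots\}$ unless stated otherwise, and $\lambda\in2^{\mathbb Z}$. Constants may depend on $n,\theta,p,u_0,u_1$, but not on $\varepsilon$. We fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

Put
$$
q=p+1,\qquad \gamma=\frac{2h}q,\qquad \sigma=\frac{n+1}q-h,\qquad P=1+(h+1)p-hp^2 .
$$
The numbers $P$, $\kappa$ and $A-B/\theta$ have the signs of $p_S-p$, $p-p_K$ and $p_D-p$ respectively. Direct computation gives
$$
A-b=\frac Pp,\quad \gamma-b=\frac P{p(p+1)},\quad b-\kappa=\frac P{p(p-1)},\quad B-A=2(h-A)=(p-1)\kappa .
$$
Hence, for $p_K<p\le p_S$,
$$
0<\kappa\le b\le\gamma<h,\qquad b\le A<h,\qquad 0<\sigma<2/q. \tag{1.2}
$$
The non-strict inequalities are equalities exactly at $p=p_S$. The inequality $\sigma>0$ is equivalent to $\kappa<h$.

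## 2. The linear equation

A *bump* is a smooth function supported in $\{\frac12\le|\xi|\le2\}$, each of whose derivatives is bounded uniformly in all parameters. By the standard stationary phase estimate, for a bump $a$, $t\ge0$ and any $J$, the kernel of $e^{\pm it|D|}a(D/\lambda)$ is
$$
O\big(\lambda^n(1+\lambda(t+r))^{-h}(1+\lambda|t-r|)^{-J}\big). \tag{2.1}
$$
Define the Lipschitz functions
$$
R=\max\{1,t,r\},\qquad d=\max\{|t-r|,R^{1/\theta}\}.
$$
They satisfy $1\le d\le R$.

The forward fundamental solution $K$ of $\mathcal L$ is given by $\widehat K=(e^{tz_+}-e^{tz_-})/(z_+-z_-)$, where $z_\pm$ are the roots of $z^2+|\xi|^\theta z+|\xi|^2$. Let $K_\lambda$ be its Littlewood–Paley pieces. Put $K^{\rm lo}=\sum_{\lambda\le1/2}K_\lambda$ and $K^{\rm hi}=K-K^{\rm lo}$.

**Low frequencies.** For $|\xi|\le1$ we have
$$
z_\pm=-\tfrac12|\xi|^\theta\pm i|\xi|\big(1-\tfrac14|\xi|^{2\theta-2}\big)^{1/2}=:\pm i|\xi|-\tilde z_\pm(\xi).
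$$
Here $\operatorname{Re}\tilde z_\pm=\frac12|\xi|^\theta$, and $|\partial^\alpha\tilde z_\pm|\lesssim|\xi|^{\theta-|\alpha|}$ because $2\theta-1\ge\theta$. So for $\lambda\le\frac12$,
$$
\widehat K_\lambda(t,\xi)=\lambda^{-1}\sum_\pm e^{\pm it|\xi|}a_\pm(t,\xi/\lambda), \tag{2.2}
$$
where $e^{ct\lambda^\theta}a_\pm$ and $\lambda^{-\theta}e^{ct\lambda^\theta}\partial_ta_\pm$ are bumps. Since $d\approx1+|t-r|+t^{1/\theta}$, (2.1) gives
$$
|K_\lambda|\lesssim\lambda^{2h}(1+\lambda R)^{-h}(1+\lambda d)^{-J},\qquad |K^{\rm lo}|\lesssim(Rd)^{-h}. \tag{2.3}
$$

**High frequencies.** For large $|\xi|$, the functions $-z_+$, $-z_-$ and $z_+-z_-$ are positive elliptic symbols of orders $2-\theta$, $\theta$ and $\theta$. On compact subsets of $\{\xi\ne0\}$, $\widehat K$ is an entry of the exponential of a smooth matrix whose eigenvalues have negative real part. So $\lambda^\theta e^{ct\lambda^{2-\theta}}\widehat K_\lambda(t,\lambda\,\cdot)$ is a bump for $\lambda\ge1$, and
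$$
|K_\lambda|\lesssim\lambda^{n-\theta}e^{-ct\lambda^{2-\theta}}(1+\lambda r)^{-J}.
$$
The space-time $L^s$ norm of $R^JK_\lambda$ is therefore $O(\lambda^{(n+2-\theta)(1-1/s)-2})$. If $\sigma>0$, then $1-\frac2q<\frac2{n+1}$, and so
$$
R^JK^{\rm hi}\in L^1\cap L^{q/2}(\mathbb R_+^{1+n})\quad\text{for all }J. \tag{2.4}
$$

**Free solutions.** The solution $u^0$ of $\mathcal Lu^0=0$ with data $(u_0,u_1)$ has Fourier transform $\widehat K\hat u_1+(\partial_t+|\xi|^\theta)\widehat K\,\hat u_0$. Its low frequency pieces have the form (2.2), and its high frequency part is $O(R^{-J})$. Hence
$$
|u^0|\lesssim(Rd)^{-h}. \tag{2.5}
$$

**Local theory.** The multiplier $\widehat K$ is an entire function of $(|\xi|^\theta,|\xi|^2)$. On bounded time intervals, $\widehat K-t$ is thus a symbol of order $\theta$ near $\xi=0$, which gives $|K^{\rm lo}|\lesssim\langle x\rangle^{-n-\theta}$. Consequently $|K|\lesssim r^{1-n}\langle x\rangle^{-2}$ on such intervals, and likewise $|u^0|\lesssim\langle x\rangle^{-n-1}$.

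Convolution with $r^{1-n}\langle x\rangle^{-2}$ is bounded on $L^\infty$ and on $\langle x\rangle^{-n-1}L^\infty$. Let $f$ be locally Lipschitz with $f(0)=0$. By contraction, the equation
$$
u=\varepsilon u^0+K*f(u)
$$
has a unique maximal continuous solution that is bounded on compact time intervals. Here $*$ is space-time convolution, and sources vanish for $t<0$. If $T_\varepsilon<\infty$, the solution is unbounded.

Writing $f(u)=Vu$ with $V$ bounded and iterating this linear Volterra equation, we get $|u|\lesssim\langle x\rangle^{-n-1}$ on compact subintervals of $[0,T_\varepsilon)$.

Let $\mathcal L^*=\partial_t^2-\Delta-|D|^\theta\partial_t$. Suppose $T<T_\varepsilon$ and $\varphi\in C^2([0,\infty);H^2)$ vanishes for $t\ge T$. Plancherel's theorem gives
$$
\varepsilon\int\big(u_1\varphi+u_0|D|^\theta\varphi-u_0\varphi_t\big)\big|_{t=0}\,dx+\iint f(u)\varphi=\iint u\,\mathcal L^*\varphi . \tag{2.6}
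$$

## 3. A dyadic weighted Strichartz estimate

In this section $p_K<p\le p_S$.

A shell $\Sigma=\{||x|-r_0|\le\delta\}$ meets a ball of radius $r_1$ in measure $O(\delta r_1^{n-1})$. For a Schwartz function $\phi$ and $\phi_\lambda=\lambda^n\phi(\lambda\,\cdot)$, Schur's test therefore gives
$$
\|\phi_\lambda*(1_\Sigma g)\|_2+\|1_\Sigma(\phi_\lambda*g)\|_2\lesssim\min\{1,\lambda\delta\}^{1/2}\|g\|_2. \tag{3.1}
$$

**Lemma 3.** Let $t,\tau,S,\delta,\lambda$ be positive reals with $\delta,\lambda^{-1}\le S$. Let $F\in L^2$ be supported in
$$
\{(s,y):\ 0\le s\le S,\ \ t-\tau\le s\le t,\ \ |s-|y||\le\delta\}. \tag{3.2}
$$
For a bump $a$, put $v=\int e^{\pm i(t-s)|D|}a(D/\lambda)F(s)\,ds$. Then
$$
\int(\delta+|t-r|)\,|v|^2dx\lesssim\delta\min\{\tau,S\}\,\|F\|_2^2 .
$$

*Proof. Step 1: an energy inequality.* Let $G$ be supported in (3.2), now with $\delta\le2S$, and suppose that its means over all spheres $|y|=\text{const}$ vanish. Let $w$ be the forward solution of $w_{ss}-\Delta w=G$, and put $m=\min\{\tau,S\}$. We claim that
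$$
\int(\delta+|t-r|)\,|\nabla_{s,x}w(t)|^2dx\lesssim\delta m\|G\|_2^2. \tag{3.3}
$$

If $\tau\le\delta$, then $w(t)$ is supported in $|t-r|\le3\delta$, and (3.3) is the usual energy inequality.

Let $\tau>\delta$. By density we may take $G$ smooth. Translate time by $2\delta$, so that $\delta\le s-r\le3\delta$ and $s\le5S$ on $\operatorname{supp}G$. Then $s-r\ge\delta$ on $\operatorname{supp}w$.

Put $\psi=r^hw$ and $\partial_\pm=\partial_s\pm\partial_r$. Then
$$
\partial_+\partial_-\psi+r^{-2}V\psi=r^hG,\qquad V=-\Delta_{\mathbb S^{n-1}}+h(h-1).
$$
In the rest of this step, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb S^{n-1})$. Since $\psi$ has mean zero and $h(h-1)\ge-\frac14$,
$$
Q:=\langle V\psi,\psi\rangle\approx|\nabla_{\mathbb S^{n-1}}\psi|^2+|\psi|^2 .
$$

We use the multiplier $g_+\partial_+\psi+g_-\partial_-\psi$ with
$$
g_+=\min\{s+r,\ 2t-s-r\},\qquad g_-=s-r .
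$$
On $\operatorname{supp}w\cap\{s\le t\}$ we have $g_+\ge g_-\ge0$. Moreover $\partial_-g_+=\partial_+g_-=0$, and
$$
\partial_+(g_+r^{-2})+\partial_-(g_-r^{-2})=\begin{cases}0,&s+r<t,\\-4(t-s)r^{-3},&s+r>t.\end{cases}
$$
Hence, for $s\le t$,
$$
\partial_-\Big(g_+|\partial_+\psi|^2+\frac{g_-Q}{r^2}\Big)+\partial_+\Big(g_-|\partial_-\psi|^2+\frac{g_+Q}{r^2}\Big)\le2\operatorname{Re}\langle r^hG,\ g_+\partial_+\psi+g_-\partial_-\psi\rangle .
$$

Integrate over the regions $\{s\le s_0,\ s-r\le c\}$ with $s_0\le t$. There is no boundary term at $r=0$, because $w(s,0)=0$ gives $\psi=O(r^{h+1})$. Define
$$
\mathcal E=\sup_c\int_{s-r=c,\ s\le t}g_+|\partial_+\psi|^2dr+\sup_{s\le t}\int g_-\big(|\partial_+\psi|^2+|\partial_-\psi|^2+r^{-2}Q\big)dr .
$$
We obtain
$$
\mathcal E\lesssim\|G\|_2\Big(\iint_{\operatorname{supp}G}\big(g_+^2|\partial_+\psi|^2+g_-^2|\partial_-\psi|^2\big)\,dr\,ds\Big)^{1/2}.
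$$

On $\operatorname{supp}G$ we have $g_-\le3\delta$ and $g_+\le\min\{10S,2\tau+3\delta\}\lesssim m$. On that set $s-r$ ranges over an interval of length $2\delta$, and $s$ over an interval of length at most $m$. So the last integral is $O(\delta m\mathcal E)$, and $\mathcal E\lesssim\delta m\|G\|_2^2$. Undoing the translation gives (3.3).

*Step 2: reduction to Step 1.* Choose a radial $\phi\in C_c^\infty(\{|x|<1\})$ with $\hat\phi\ne0$ on $|\xi|\le2$. Let $F_0$ be the spherical mean of $F$, and put
$$
G_0=\phi_\lambda*(F-F_0),\qquad G_j=(\partial_j\phi)_\lambda*F_0\quad(1\le j\le n),
$$
with convolution in space. These functions have zero spherical means. They are supported in (3.2) with $\delta'=\delta+\lambda^{-1}$ in place of $\delta$. By (3.1), $\delta'\|G_j\|_2^2\lesssim\delta\|F\|_2^2$.

We have $a(D/\lambda)F=\sum_{j=0}^na_j(D/\lambda)G_j$ with the bumps $a_0=a/\hat\phi$ and $a_j=-i\xi_ja/(|\xi|^2\hat\phi)$. If $w_j$ is the wave generated by $G_j$, then
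$$
\int e^{\pm i(t-s)|D|}G_j(s)\,ds=(\partial_s\pm i|D|)w_j(t).
$$
So $v$ is a finite sum of bump multipliers at frequency $\lambda$ applied to components of $\nabla_{s,x}w_j(t)$. Such multipliers are uniformly bounded on $L^2((\delta'+|t-r|)dx)$, because $\delta'\ge\lambda^{-1}$. Now apply (3.3). ∎

Decompose $\{t\ge0\}$ into the blocks
$$
\Omega_{T,\beta}=\{T/2<R\le T,\ \ \beta/2<d\le\beta\},\qquad \beta\in\mathcal B(T):=\{\beta:\ \tfrac12T^{1/\theta}\le\beta\le T\}.
$$
Their measure is $O(T^n\beta)$. Put
$$
[u]_{T,\beta}=(T\beta)^h(T^n\beta)^{-1/q}\|u\|_{L^q(\Omega_{T,\beta})}.
$$
By (2.5), $[u^0]_{T,\beta}\lesssim1$.

**Proposition 4.** Let $F$ be supported in $\Omega_{S,\delta}$, and put $\mu=(S^n\delta)^{1/q}\|F\|_{q'}$. Then
$$
[K*F]_{T,\beta}\lesssim\min\Big\{1,\frac\beta{\min\{S,T\}}\Big\}^{\gamma}\mu. \tag{3.4}
$$
If $S\le c\beta$ for a suitable small constant $c$, then also
$$
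[K*F]_{T,\beta}\lesssim\|F\|_1+\beta^{-\sigma}\mu. \tag{3.5}
$$

*Proof.* By Hölder's inequality, $\|F\|_1\lesssim\mu$.

We first treat $K^{\rm hi}$. Let $\Lambda=\max\{T/S,S/T,\beta/\delta,\delta/\beta\}$. Since $R,d\ge1$ are Lipschitz, $\Lambda\lesssim1+\operatorname{dist}(\Omega_{T,\beta},\Omega_{S,\delta})$. By (2.4) and Young's inequality, $\|K^{\rm hi}*F\|_{L^q(\Omega_{T,\beta})}\lesssim\Lambda^{-J}\|F\|_{q'}$ for every $J$. Hence
$$
[K^{\rm hi}*F]_{T,\beta}\lesssim(T\beta)^h(T^n\beta)^{-2/q}\mu=(T\beta)^{-\sigma}(\beta/T)^\gamma\mu ,
$$
which suffices for both claims. For $K^{\rm lo}$ we distinguish three cases. Let $(t,x)\in\Omega_{T,\beta}$ and $(s,y)\in\Omega_{S,\delta}$ with $s\le t$.

*Case $S\le c\beta$.* At the point $(t-s,x-y)$ we have $R\approx T$ and $d\approx\beta$. So (2.3) gives $[K^{\rm lo}*F]_{T,\beta}\lesssim\|F\|_1$.

*Case $S\ge8T$.* At that point $R\approx d\approx S$. So $[K^{\rm lo}*F]_{T,\beta}\lesssim(T\beta)^hS^{-2h}\mu\le(\beta/T)^\gamma\mu$.

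*Case $c\beta<S<8T$.* We must prove the bound $(\beta/S)^\gamma\mu$. For a large constant $C$, either $T\le CS$, or else $T>CS$ and $t-s\approx T$. In both situations, (2.3) bounds $\sum_{\lambda<1/S}|K_\lambda(t-s,x-y)|$ by $O((ST)^{-h})$. These frequencies contribute $O((\beta/S)^h\mu)$, which is acceptable.

For the remaining frequencies we must show that the operator norm from $L^{q'}(\Omega_{S,\delta})$ to $L^q(\Omega_{T,\beta})$ is
$$
\lesssim(T\beta)^\sigma\Big(\frac{S\delta}{T\beta}\Big)^{1/q}. \tag{3.6}
$$
This is exactly the bound $(\beta/S)^\gamma\mu$, rewritten.

Fix $1/S\le\lambda\le\frac12$. Split $K_\lambda=\sum_\tau K_{\lambda,\tau}$ by a smooth dyadic partition of unity $\chi_\tau(t-s)$, with $\tau\ge1/\lambda$. The first piece has $t-s\le2/\lambda$, and the others have $\tau/2\le t-s\le2\tau$. Only $\tau\lesssim T$ occur, and only $\tau\approx T$ if $T>CS$. Thus $\min\{\tau,S\}\lesssim\tau S/T$.

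By (2.3),
$$
\|K_{\lambda,\tau}*\|_{L^1\to L^\infty}\lesssim(\lambda/\tau)^h .
$$
We claim that
$$
\|K_{\lambda,\tau}*\|_{L^2(\Omega_{S,\delta})\to L^2(\Omega_{T,\beta})}\lesssim\frac\tau\lambda\Big(\frac{S\delta}{T\beta}\Big)^{1/2}\min\{1,\lambda\beta\}. \tag{3.7}
$$

In (2.2), write $(\chi_\tau a_\pm)(t-s)=-\int_{t-s}^{2\tau}\partial_\varsigma(\chi_\tau a_\pm)(\varsigma)\,d\varsigma$. For fixed $t$, this expresses $K_{\lambda,\tau}*F(t)$ as $\lambda^{-1}e^{-c\tau\lambda^\theta}$ times an average over $\varsigma\in[0,2\tau]$ of functions $v$ as in Lemma 3. Their sources are $F1_{[t-\varsigma,t]}$.

Suppose $\lambda\beta\ge1$. On $\Omega_{T,\beta}$ we have
$$
\lambda^{-1}+\delta+|t-r|\gtrsim\beta e^{-c\tau\lambda^\theta}.
$$
This is clear where $d=|t-r|$. Elsewhere $\beta\approx T^{1/\theta}$. Then $\delta\gtrsim\beta$ if $T\le CS$, while $\lambda\beta\approx(\tau\lambda^\theta)^{1/\theta}$ if $T>CS$. Also, by (3.1) and the Cauchy–Schwarz inequality in time,
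$$
\lambda^{-1}\|v\|_2^2\lesssim\delta\min\{\tau,S\}\|F1_{[t-2\tau,t]}\|_2^2. \tag{3.8}
$$
Together with Lemma 3, this gives
$$
\|1_{\Omega_{T,\beta}}K_{\lambda,\tau}*F(t)\|_{L^2_x}\lesssim\lambda^{-1}\Big(\frac{\delta\min\{\tau,S\}}\beta\Big)^{1/2}\min\{1,\lambda\beta\}\,\|F1_{[t-2\tau,t]}\|_2 .
$$

If $\lambda\beta<1$, the same inequality follows from (3.8) and the bound $\|v\|_{L^2(|t-r|\le\beta)}\lesssim(\lambda\beta)^{1/2}\|v\|_2$, which comes from (3.1). Taking the $L^2$ norm in $t$ gives a factor $\tau^{1/2}$ and proves (3.7).

By interpolation, the $L^{q'}\to L^q$ norm of the piece $(\lambda,\tau)$ is
$$
\lesssim(\tau/\lambda)^\sigma\Big(\frac{S\delta}{T\beta}\Big)^{1/q}\min\{1,\lambda\beta\}^{2/q}.
$$
Since $0<\sigma<2/q$, summing over $\tau\lesssim T$ and over $\lambda$ gives (3.6). ∎

## 4. The upper recursion and global existence

Let $p_K<p\le p_S$, and let $\nu$ be the measure $|u|^p\,dx\,dt$. For $t<T_\varepsilon$, let $u_{\le t}$ be $u$ cut off to times at most $t$. Define
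$$
\mu_t(S,\delta)=(S^n\delta)^{1/q}\|u_{\le t}\|_{L^q(\Omega_{S,\delta})}^p=S^A\delta^{-B}[u_{\le t}]_{S,\delta}^p,
$$
$$
N(t)=\varepsilon+\sum_{S,\delta}\mu_t(S,\delta),\qquad M(t)=\varepsilon+\nu([0,t]\times\mathbb R^n).
$$
Both $N$ and $M$ are nondecreasing. They are finite and continuous by the spatial decay of $u$. Hölder's inequality gives $M\lesssim N$. Put $N_t(S)=N(\min\{t,S\})$ and
$$
\mathcal ZY(T)=T^A\sum_{\beta\in\mathcal B(T)}\beta^{-B}Y(\beta)^p .
$$
Finally, let $\ell_*=\ell^p$ if $p=p_S$, and $\ell_*=1$ otherwise.

**Lemma 5.** Suppose $|f(u)|\le|u|^p$ up to time $t<T_\varepsilon$. Then for all $T$,
$$
\sum_\beta\mu_t(T,\beta)\lesssim\ell_*(T)\,\mathcal ZN_t(T). \tag{4.1}
$$
If $t\le T$, the same bound holds for $\sum_{S\ge T}\sum_\delta\mu_t(S,\delta)$. Consequently, for all $T$,
$$
N_t(T)\le\varepsilon+C_0\,\ell_*(T)\sum_{S\le T}\mathcal ZN_t(S). \tag{4.2}
$$
Moreover, for $\beta\le T\le t$,
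$$
\nu\{(s,x):\ s\le T,\ r>s+\beta/2\}\lesssim T^A\beta^{-B}N(T)^p. \tag{4.3}
$$

*Proof.* On $\Omega_{T,\beta}$, the function $u_{\le t}$ depends only on the source up to time $\min\{t,T\}$. Apply (3.4) to each block of that source, noting that $pq'=q$.

The blocks with $S\le\beta$ have total mass at most $N_t(\beta)$. Those with a given $S$ have mass at most $N_t(S)$. All those with $S\ge T$ together have mass at most $N_t(T)$. Hence
$$
[u_{\le t}]_{T,\beta}\lesssim\sum_{\beta\le S\le T}(\beta/S)^\gamma N_t(S)\lesssim N_t(T). \tag{4.4}
$$
Multiply the first inequality by $\beta^{-b}$. If $\gamma>b$, Young's inequality for sequences gives (4.1). If $\gamma=b$, Hölder's inequality gives it with the factor $\ell(T)^p$.

Now let $t\le T$. For $S=2T$, use $\mathcal ZN_t(2T)\lesssim\mathcal ZN_t(T)$. For $S\ge4T$, only blocks with $\delta\approx S$ meet times at most $t$. By (4.4), and since $A<B$, they contribute
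$$
\lesssim\sum_{S\ge4T}S^{A-B}N(t)^p\lesssim T^{A-B}N(t)^p\le\mathcal ZN_t(T).
$$
This proves the second claim. Inequality (4.2) follows on replacing $t$ by $\min\{t,T\}$.

The set in (4.3) meets only blocks with $\delta\ge\beta$. Sum $\mu_T(S,\delta)\lesssim S^A\delta^{-B}N(T)^p$ over these blocks, treating $S\ge4T$ as above. ∎

**Lemma 6.** Let $|f(u)|\le|u|^p$ for $|u|\le1$. There is $a_0>0$ with the following property. If $\Phi>0$ satisfies
$$
\varepsilon+C_0\ell_*(T)\sum_{S\le T}\mathcal Z\Phi(S)\le\tfrac12\Phi(T),\qquad\Phi(T)\le a_0T^\kappa\qquad(T\le H), \tag{4.5}
$$
then $T_\varepsilon>H$, and $N(T)\le\Phi(T)$ for $T\le H$.

*Proof.* Let $t\le H$ and $t<T_\varepsilon$. Assume that $\|u_{\le t}\|_\infty\le1$ and that $N_t(T)\le\Phi(T)$ for all $T\le H$. Then (4.2) improves the second assumption to $N_t\le\frac12\Phi$.

Since $p>p_K$, we have $hq>n$, so $K^{\rm lo}\in L^q$ by (2.3). Since $\kappa\le\gamma<n/q$,
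$$
\|f(u_{\le t})\|_{q'}\le\sum_SS^{-n/q}N_t(S)\lesssim a_0 .
$$
Also $\varepsilon\le a_0$ and $K^{\rm hi}\in L^1$. Therefore $\|u_{\le t}\|_\infty\le Ca_0+C\|u_{\le t}\|_\infty^p$.

For small $a_0$, continuity in $t$ shows that the bounds $\|u_{\le t}\|_\infty\le2Ca_0$ and $N_t\le\Phi$ persist. So the solution extends beyond time $H$. ∎

**Proof of Theorem 1(a).** The hypothesis on $f$ is preserved when $p$ decreases. So it suffices to treat $p_D<p<p_S$ and $p=p_S$.

If $p_D<p<p_S$, take $\Phi=4\varepsilon$. Then $\mathcal Z\Phi(S)\lesssim\varepsilon^pS^{A-B/\theta}$, which is summable.

If $p=p_S$, then $A=b=\kappa$. Take
$$
\Phi(T)=\Lambda\varepsilon T^b\ell(T)^{-\alpha},\qquad\alpha=\frac{p+1}{p-1},
$$
with $\Lambda$ so large that $\Phi\ge4\varepsilon$. The effect of the damping is that $\ell(\beta)\approx\ell(S)$ for every $\beta\in\mathcal B(S)$. Hence
$$
\ell(T)^p\sum_{S\le T}\mathcal Z\Phi(S)\lesssim\varepsilon^pT^b\ell(T)^{p+1-p\alpha}=\varepsilon^pT^b\ell(T)^{-\alpha}.
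$$

In both cases, once $\varepsilon$ is small, (4.5) holds for every $H$. ∎

## 5. The lower recursion

From now on $f(u)=|u|^p$. We assume $\int u_1>0$, except when proving lower bounds for $T_\varepsilon$. Put
$$
W(T)=\int_{T/2}^T\!\int|u|^p\langle x/T\rangle^{-n-1}dx\,dt .
$$
The next lemma is the usual test function argument; compare [6].

**Lemma 7.** Let $p>1$. If $T$ is large and $2T<T_\varepsilon$, then $W(T)\lesssim T^\kappa$. If $p\le p_K$, then $T_\varepsilon<\infty$.

*Proof.* Use $\varphi=\chi(t/2T)^j\langle x/T\rangle^{-n-1}$ in (2.6), with an integer $j\ge2p'$. The standard bound $\big||D|^\theta\langle x\rangle^{-n-1}\big|\lesssim\langle x\rangle^{-n-\theta}$ gives
$$
|\mathcal L^*\varphi|\lesssim T^{-2}\varphi^{1/p}\langle x/T\rangle^{-(n+1)/p'} .
$$
The data term is $\varepsilon(\int u_1+o(1))$ as $T\to\infty$. Since $\kappa=n+1-2p'$, the inequalities of Hölder and Young give $\varepsilon+\int\varphi\,d\nu\lesssim T^\kappa$. This proves the first claim, and also the second when $\kappa<0$.

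If $\kappa=0$ and $u$ is global, it follows that $\nu$ is finite. Apply Hölder's inequality separately on $\{R\le\sqrt T\}$ and on its complement. This gives $\iint u\,\mathcal L^*\varphi\to0$ as $T\to\infty$, which contradicts (2.6). ∎

In the rest of the paper $p_K<p<p_S$. Put
$$
\Psi_\beta=\Big(1+\frac{t+r}\beta\Big)^{-h}\Big(1+\frac{|t-r|}\beta\Big)^{-h-n-2}.
$$

**Lemma 8.** There is $c_0>0$ such that, for all large $\beta$, the equation $\mathcal L^*\varphi=0$ has a real solution $\varphi\in C^\infty_tH^\infty_x$ with the following properties for $0\le t\le c_0\beta^\theta$:
$$
|\varphi|+\beta|\nabla_{t,x}\varphi|+\beta^\theta\big||D|^\theta\varphi\big|\lesssim\Psi_\beta,\qquad\varphi\gtrsim\Psi_\beta\ \text{ where }r\le t+\beta/2 .
$$

*Proof.* For $\operatorname{Im}\zeta>0$,
$$
\int e^{ix\cdot\xi+i\zeta|\xi|}|\xi|^{-1}d\xi=c_n(\zeta-r)^{-h}(\zeta+r)^{-h},\qquad c_n\ne0 .
$$
For $\zeta=iy$ this follows by integrating the Poisson kernel in $y$. The general case follows by analytic continuation.

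Differentiate $n+2$ times and set $\zeta=t+1+\frac i{4n+2}$. With a suitable complex constant $c$,
$$
\varphi_0(t,x):=c\int e^{ix\cdot\xi+i\zeta|\xi|}|\xi|^{n+1}d\xi=\sum_{l=0}^{n+2}\alpha_l(\zeta-r)^{-h-n-2+l}(\zeta+r)^{-h-l},\qquad \alpha_l>0 .
$$
If $r\le t+\frac12$, both $\zeta\pm r$ have argument in $(0,\frac1{2n+1}]$. Each term of the sum then has argument in $[-1,0]$. So $\operatorname{Re}\varphi_0\gtrsim\Psi_1$ in this region.

For $\beta\ge\Lambda\ge1$, define $\varphi(\beta t,\beta x)$ as the real part of the same integral with the extra factor
$$
\Xi=\chi(|\xi|/\Lambda)\exp\big(\beta t\,\tilde z_-(\xi/\beta)\big).
$$
In the original variables each Fourier mode evolves by $e^{-tz_-}$, so $\mathcal L^*\varphi=0$.

Fix a small $\eta>0$. Choose $\Lambda$ large, then $c_0$ small, and let $\beta t\le c_0\beta^\theta$. Then the dyadic piece at $|\xi|\approx\lambda$ of $e^{i(\zeta-t)|\xi|}|\xi|^{n+1}(\Xi-1)$ is $\eta\lambda^{n+1}e^{-c\lambda}$ times a rescaled bump. By (2.1),
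$$
|\varphi(\beta t,\beta x)-\operatorname{Re}\varphi_0(t,x)|\lesssim\eta\sum_\lambda\frac{\lambda^{2n+1}e^{-c\lambda}}{(1+\lambda(t+r))^{h}(1+\lambda|t-r|)^{J}}\lesssim\eta\Psi_1 .
$$
For small $\eta$ this gives the lower bound. The same summation gives the upper bounds. ∎

Put $\mathcal B'(T)=\{\beta:\ 2\beta\le T\le c_0\beta^\theta\}\subset\mathcal B(T)$. After decreasing $c_0$, all its elements are as large as we wish. Define the exterior error
$$
E(\beta,T)=\nu\{t\le\beta,\ r>t+\beta/2\}+\int_{\beta<t\le T,\ r>t+\beta/2}\Psi_\beta\,d\nu .
$$

**Proposition 9.** For $T<T_\varepsilon$,
$$
T^A\sum_{\beta\in\mathcal B'(T)}\beta^{-B}\big(M(\beta)-CE(\beta,T)\big)_+^p\lesssim W(T). \tag{5.1}
$$
Moreover, there are $\omega\in(0,p-1)$ and $h'>(1+\omega)A$ such that, if $2T<T_\varepsilon$, $\beta\in\mathcal B'(T)$ and $H\ge\beta$, then
$$
E(\beta,T)\lesssim\sum_{\beta\le S\le\min\{T,H\}}\Big(\frac\beta S\Big)^{h'}\Big(\frac{N(S)}{S^\kappa}\Big)^\omega N(S)+1_{T>H}\Big(\frac\beta H\Big)^hH^\kappa . \tag{5.2}
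$$

*Proof.* Use $\chi(t/T)\varphi$ in (2.6), with $\varphi$ from Lemma 8. The data term is $\varepsilon\big(\varphi(0,0)\int u_1+O(1/\beta)\big)\gtrsim\varepsilon$. Also $|\mathcal L^*(\chi(t/T)\varphi)|\lesssim(T\beta)^{-1}\Psi_\beta1_{[T/2,T]}(t)$. The sign of $\varphi$ therefore gives
$$
M(\beta)\lesssim E(\beta,T)+I_\beta,\qquad I_\beta=\frac1{T\beta}\int_{T/2}^T\!\int\Psi_\beta|u| .
$$

Let $w_\delta^p$ be the part of $W(T)$ coming from the set $\delta\le1+|t-r|<2\delta$. For $T/2\le t\le T$, this set has measure $O(T^n\delta(1+\delta/T)^{n-1})$, and on it $\langle x/T\rangle\lesssim1+\delta/\beta$. By Hölder's inequality,
$$
T^{A/p}\beta^{-b}I_\beta\lesssim\sum_\delta(\delta/\beta)^{1/p'}(1+\delta/\beta)^{-h-1}w_\delta .
$$
Young's inequality for sequences now gives (5.1).

For (5.2), split time dyadically. Let $S\ge\beta$. By (4.3) and $M\lesssim N$, the exterior mass up to time $S$ is
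$$
\lesssim N(S)\min\big\{1,(S/\beta)^B(N(S)/S^\kappa)^{p-1}\big\}\le N(S)(S/\beta)^{\frac{\omega B}{p-1}}(N(S)/S^\kappa)^\omega .
$$
On $S/2<t\le S$ we have $\Psi_\beta\lesssim(\beta/S)^h\langle x/S\rangle^{-n-1}$. This gives the sum in (5.2) with $h'=h-\frac{\omega B}{p-1}$. Since $h>A$, we have $h'>(1+\omega)A$ for small $\omega$.

For $S>H$ use instead $W(S)\lesssim S^\kappa$ and $\kappa<h$. ∎

## 6. Proof of Theorem 2(a)

The increasing affine map $m\mapsto A+\frac p\theta(m-b)$ lies strictly above the identity at $m=0$ and at $m=b$. Hence $k$ exists, and
$$
0=m_0<\dots<m_{k-1}\le b<m_k\le A .
$$
Put $Y_j(T)=\varepsilon^{p^j}T^{m_j}$ for $j<k$, and $Y_k(T)=\varepsilon^{p^k}T^{m_k}\ell(T)^\iota$. Summing over $\beta$ gives
$$
\mathcal ZY_j\approx Y_{j+1}\quad(j<k),\qquad\mathcal ZY_k\lesssim(Y_k/T^\kappa)^{p-1}Y_k. \tag{6.1}
$$
For large $T$ and any fixed $\vartheta>1/\theta$, the first relation remains true when the sum in $\mathcal Z$ is restricted to $\beta\in\mathcal B'(T)$ with $\beta\le T^\vartheta$. Since $m_j\le b$ for $j<k$, we also have
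$$
(Y_j/T^\kappa)^p\le Y_{j+1}/T^\kappa\qquad(j<k). \tag{6.2}
$$

**Lower bound.** Let $\Phi=\sum_{j\le k}\Lambda_jY_j$, where $\Lambda_0=4$ and $\Lambda_{j+1}=C\Lambda_j^p$ with $C$ large. Let $H$ be the largest dyadic number with $Y_k(H)\le c_1H^\kappa$.

The ratio $Y_k/T^\kappa$ is increasing, and $\sum_{S\le T}Y_j(S)\lesssim Y_j(T)$ for $j\ge1$. So (6.1) and (6.2) imply (4.5) when $c_1$ is small. Therefore $N\le\Phi$ on $[1,H]$, and
$$
T_\varepsilon>H\approx\big(\varepsilon^{p^k}|\log\varepsilon|^\iota\big)^{-1/(m_k-\kappa)} .
$$

**Upper bound.** Suppose that $T_\varepsilon>2\Lambda H$, where $\Lambda$ is a large dyadic constant. The implicit constants below do not depend on $\Lambda$, and $o(1)$ refers to $\varepsilon\to0$. Put $H_1=H^{\vartheta_1}$ with a fixed $\vartheta_1\in(1/\theta,1)$.

We have $\Phi(H)\approx H^\kappa$, and $\Phi(S)\le(S/\beta)^A\ell(S/\beta)\Phi(\beta)$ for $S\ge\beta$. By (6.2), $\Phi(\beta)/\beta^\kappa=o(1)$ uniformly for $\beta\le H_1$. So for $\beta\le H_1$ and $T\le\Lambda H$, (5.2) gives
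$$
E(\beta,T)\lesssim\Big[\big(\Phi(\beta)/\beta^\kappa\big)^\omega+(\beta/H)^{h-A}\ell(H)\Big]\Phi(\beta)=o(1)\Phi(\beta). \tag{6.3}
$$

We show by induction that $Y_j\lesssim M+o(1)\Phi$ on $[1,H_1]$ for all $j\le k$. This is trivial for $j=0$. It is also trivial for bounded $T$, where $Y_j\lesssim\varepsilon$. For large $T\le H_1$, the induction hypothesis together with (6.1), (6.3) and (5.1) gives
$$
Y_{j+1}(T)\lesssim T^A\sum_{\beta\in\mathcal B'(T)}\beta^{-B}Y_j(\beta)^p\lesssim W(T)+o(1)\mathcal Z\Phi(T)\lesssim M(T)+o(1)\Phi(T).
$$

Summing over $j$ gives $\Phi\lesssim M$ on $[1,H_1]$. By (6.3), $E=o(1)M$ there. Now apply (5.1) and Lemma 7 at $T=\Lambda H$:
$$
Y_k(T)\lesssim T^A\sum_{\beta\in\mathcal B'(T),\ \beta\le H_1}\beta^{-B}Y_{k-1}(\beta)^p\lesssim W(T)\lesssim T^\kappa .
$$
But $Y_k(T)\gtrsim\Lambda^{m_k-\kappa}T^\kappa$. This is a contradiction for large $\Lambda$. ∎

## 7. Proof of Theorem 2(b)

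Now $A=B/\theta$, so $A>b$ means that $p>\theta$. Put
$$
\rho=\frac{\log p}{\log\theta}>1,\qquad L=\varepsilon^{-\Gamma},\qquad X(T)=\varepsilon^{p-1}\log T .
$$
Since $\Gamma=(p-1)\rho/(\rho-1)$,
$$
X(T)^\rho=(\log T/L)^{\rho-1}\log T. \tag{7.1}
$$
Define $\widetilde N(T)=\varepsilon+C_0\sum_{S\le T}\mathcal ZN(S)$. By Lemma 5, $M\lesssim N\le\widetilde N$.

### Lower bound

Let $g(s)=(s^\rho-s)_+$. For real $T\ge1$ put $\Phi(T)=4\varepsilon\exp g(\Lambda X(T))$, where $\Lambda$ is a large constant.

Choose $c_2=c_2(\Lambda)$ so small that the derivative of $\log\Phi$ with respect to $\log T$ is at most $\kappa/2$ for $\log T\le c_2L$. In this range $\Phi(T)\le4\varepsilon T^{\kappa/2}$. Since $\kappa/2<b$, we also have $\mathcal Z\Phi(S)\lesssim\Phi(S^{1/\theta})^p$, with a constant independent of $\Lambda$.

The function $g(s)-pg(s/\theta)$ is nonnegative, and it equals $(p/\theta-1)s$ for $s\ge\theta$. Hence
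$$
\sum_{S\le T}\mathcal Z\Phi(S)\lesssim\ell(T)\Phi(T^{1/\theta})^p\lesssim(\varepsilon^{p-1}+\Lambda^{-1})\Phi(T).
$$
So (4.5) holds for large $\Lambda$ and small $\varepsilon$. Lemma 6 gives $\log T_\varepsilon\gtrsim L$ and
$$
\widetilde N(T)\le\Phi(T)\le4\varepsilon\exp\big((\Lambda X(T))^\rho\big)\qquad(\log T\le c_2L). \tag{7.2}
$$

### Upper bound

The number of iterations is now unbounded as $\varepsilon\to0$. We therefore compare $\widetilde N$ with $M$ directly.

Fix $\eta>0$ so small that
$$
\eta<\min\{1,\kappa/2\},\qquad2\sqrt\eta<h-A,\qquad p(\kappa-2\eta-A\sqrt\eta)>\theta\kappa. \tag{7.3}
$$
Put $\eta_0=\eta\omega$ and $\eta_1=\eta_0/(2p)$, so that $\eta_1<\eta$.

Suppose that $\log T_\varepsilon>3C_1L$, where $C_1\ge c_2$ will be fixed in Step 4. Let $H$ be the largest dyadic number such that $\log H\le C_1L$ and
$$
N(T)\le T^{\kappa-\eta}\quad\text{for all }T\le H. \tag{7.4}
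$$
By (7.2) and the bound $\Phi\le4\varepsilon T^{\kappa/2}$, we have $\log H\ge c_2L-1$.

We also use a large constant $X_0$. The order of choice is $C_1$, then $X_0$, then $\varepsilon$. Implicit constants do not depend on $X_0$, and they depend on $C_1$ only where indicated.

**Step 1: the lower recursion.** Let $T\le H$. By (5.2), (7.4) and Young's inequality for sequences,
$$
T^A\sum_{\beta\in\mathcal B'(T)}\beta^{-B}E(\beta,T)^p\lesssim T^{-\eta_0}\mathcal ZN(T).
$$

For large $T$, the set $\mathcal B(T)\setminus\mathcal B'(T)$ consists of $\beta=T$ and boundedly many $\beta\approx T^{1/\theta}$. The term $\beta=T$ of $\mathcal ZM(T)$ is $O(T^{-\eta(p-1)}N(T))$. By monotonicity of $M$, the other terms are dominated by the term of the smallest $\beta\in\mathcal B'(T)$.

So (5.1) gives $\mathcal ZM(T)\lesssim W(T)+T^{-\eta_0}\widetilde N(T)$. This is trivially true for bounded $T$ as well. Summing, we get
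$$
\sum_{S\le T}\mathcal ZM(S)\lesssim M(T)+\sum_{S\le T}S^{-\eta_0}\widetilde N(S)\qquad(T\le H). \tag{7.5}
$$

**Step 2: $\widetilde N(T)\lesssim M(T)$ when $X(T)\le X_0$.** In this range (7.2) gives $\widetilde N\le C(X_0)\varepsilon$. Hence $\mathcal ZN(S)\lesssim N(S)^p=o(\varepsilon)$, uniformly for $S\le T$.

To estimate $[u_{\le T}]_{S,\beta}$, we need the source only up to time $T_1=\min\{S,T\}$. By Lemma 5, its blocks at any one scale have total $\mu$-mass $o(\varepsilon)$. So do all its blocks at scales at least $T_1$ taken together. Use (3.5) for scales at most $c\beta$, and (3.4) for the others. This yields
$$
[u_{\le T}]_{S,\beta}\lesssim M(\min\{\beta,T\})+o(\varepsilon)\lesssim M(\min\{\beta,T\}).
$$
Summing over blocks as in Lemma 5 gives $N(T)\lesssim\varepsilon+\sum_{S\le T}\mathcal ZM(S)$.

The last sum in (7.5) is $O(\varepsilon)$ here. Indeed, $\widetilde N(S)\lesssim\varepsilon$ when $X(S)\le1$, and $S\ge\exp(\varepsilon^{1-p})$ otherwise. Hence $N\lesssim M$ in this range. A second use of (7.5) gives $\widetilde N\lesssim M$.

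**Step 3: comparison up to time $H$.** We claim that
$$
\widetilde N(T)\le T^{\eta_1}M(T)\qquad(T\le H,\ X(T)\ge1). \tag{7.6}
$$
For $X(T)\le X_0$ this follows from Step 2 when $\varepsilon$ is small. Let $X(T)>X_0$, and assume the claim below $T$. Then (7.5) becomes
$$
\sum_{S\le T}\mathcal ZM(S)\lesssim M(T)+T^{-\eta_0}\widetilde N(T).
$$

Define a real number $T'<T$ by
$$
T'=\begin{cases}T^{1/\theta}\exp\big((\Lambda X(T))^\rho/b\big),&\log T\le c_3L,\\[2pt]T^{1-\eta(p-1)/(2B)},&\log T>c_3L.\end{cases}
$$
In the first case, (7.1) gives
$$
\log T'=\theta^{-1}\big(1+C(\log T/L)^{\rho-1}\big)\log T. \tag{7.7}
$$
We fix $c_3\le c_2$ so small that this is at most $\theta^{-1/2}\log T$.

The terms of $\widetilde N(T)$ with $\beta>T'$ add up to $O(T^AT'^{-B}N(T)^p)$. In the first case this is $O(\varepsilon^p)$ by (7.2). In the second it is $O(T^{-\eta(p-1)/2}N(T))$ by (7.4). In both cases it is $o(1)\widetilde N(T)$.

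Let $G=\max_{S\le T'}\widetilde N(S)/M(S)$. In the remaining terms we use $N(\beta)\le GM(\beta)$, and obtain
$$
\widetilde N(T)\lesssim G^p\big(M(T)+T^{-\eta_0}\widetilde N(T)\big).
$$
By Step 2 and the induction hypothesis, $G^p\le T^{\eta_0/2}$. So the last term can be absorbed:
$$
\frac{\widetilde N(T)}{M(T)}\le C\max_{S\le T'}\Big(\frac{\widetilde N(S)}{M(S)}\Big)^p. \tag{7.8}
$$
The same argument applies at every smaller scale with $X>X_0$.

Iterate (7.8) along maximizers $T=T_0>T_1>\dots>T_i$, stopping when $X(T_i)\le X_0$. By Step 2, $\log(\widetilde N(T)/M(T))\le Cp^i$.

Only $O_{C_1}(1)$ of the steps have $\log T_l>c_3L$. In the other steps $\log T_l/L$ decreases geometrically, so the correction factors in (7.7) have a bounded product. Hence $X_0<X(T_{i-1})\lesssim_{C_1}\theta^{-i}X(T)$. By (7.1),
$$
p^i=\theta^{i\rho}\lesssim_{C_1}(X(T)/X_0)^\rho\lesssim_{C_1}X_0^{-\rho}\log T .
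$$
For $X_0$ large in terms of $C_1$, this proves (7.6) at $T$ and closes the induction.

**Step 4: $\widetilde N(H)\gtrsim H^{\kappa-\eta}$.** By (7.5) and (7.6), $\sum_{S\le T}\mathcal ZM(S)\lesssim M(T)$ for $T\le H$. Also $\mathcal ZM(S)\gtrsim M(S^{1/\theta})^p$.

Put $y(s)=\varepsilon^{-1}M(\exp(\varepsilon^{1-p}s))\ge1$. A unit interval in $s$ contains about $\varepsilon^{1-p}$ dyadic scales. So, for arguments at most $X(H)$,
$$
y(s)\ge cs,\qquad y(\theta s+1)\ge c\,y(s)^p .
$$
Iterating the second inequality from a large fixed $s$ gives $\log y(s)\gtrsim s^\rho$ for large $s$. Since $X(H)\to\infty$ as $\varepsilon\to0$, (7.1) and (7.4) give
$$
(\log H/L)^{\rho-1}\log H\lesssim\log(M(H)/\varepsilon)\lesssim\log H .
$$
Thus $\log H\le CL$ with $C$ independent of $C_1$. Fix $C_1>2C$. The maximality of $H$ then forces $N(2H)>(2H)^{\kappa-\eta}$.

Choose $t\in(H,2H)$ with $N(t)=(2H)^{\kappa-\eta}$. By (4.2),
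$$
N(t)\lesssim\widetilde N(H)+H^{A-B}N(t)^p\lesssim\widetilde N(H)+H^{-\eta(p-1)}N(t),
$$
which proves the claim.

**Step 5: the contradiction.** Take $\beta\approx H^{1-\sqrt\eta}$, and let $Q=\max_{\beta\le S\le H}S^{-A}\widetilde N(S)$. For $\beta\le S\le H$ we have $\mathcal B(S)\cap[1,\beta]\subset\mathcal B(\beta)$. So, by (7.4),
$$
S^{-A}\mathcal ZN(S)\le\beta^{-A}\mathcal ZN(\beta)+\sum_{\beta<\delta\le S}\delta^{-A-\eta(p-1)}N(\delta).
$$
Summing over $S$ gives $Q\lesssim\beta^{-A}\widetilde N(\beta)+o(1)Q$. That is, $\widetilde N(S)\lesssim(S/\beta)^A\widetilde N(\beta)$ for $\beta\le S\le H$. With Step 4 and (7.6), this yields
$$
M(\beta)\gtrsim H^{\kappa-2\eta-A\sqrt\eta}.
$$

Let $T$ be the largest dyadic number with $T\le c_0\beta^\theta$. Then $\beta\in\mathcal B'(T)$ and $2T\le H^2<T_\varepsilon$. By (5.2), (7.4), (7.6) and (7.3),
$$
E(\beta,T)\lesssim\beta^{-\eta_0}\widetilde N(\beta)+H^{\kappa-h\sqrt\eta}=o(1)M(\beta).
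$$
Since $T^A\beta^{-B}\approx1$, (5.1) and Lemma 7 give
$$
H^{p(\kappa-2\eta-A\sqrt\eta)}\lesssim M(\beta)^p\lesssim W(T)\lesssim H^{\theta\kappa}.
$$
As $H\to\infty$ when $\varepsilon\to0$, this contradicts (7.3). Hence $\log T_\varepsilon\le3C_1L$. ∎

**Proof of Theorem 1(b).** Use Lemma 7 for $p\le p_K$, and Theorem 2 for $p>p_K$. ∎
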